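\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakU}{\mathfrak U}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\bA}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
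\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\rA}{\mathrm A}
\newcommand{\rH}{\mathrm H}
\newcommand{\rK}{\mathrm K}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\newcommand{\OXp}{{\widehat{\mathcal O}_X^+}}
\newcommand{\OCpd}{{\mathcal O\widehat{\mathbb C}_{\mathrm{pd}}^+}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\HIG}{\mathrm{HIG}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\proet}{{\mathrm{pro\acute et}}}
\newcommand{\hoplus}{\mathop{\widehat{\bigoplus}}}

\begin{document}

\title{A short proof of the integral $p$-adic Simpson correspondence for small representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
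Let $\frakX$ be a liftable smooth $p$-adic formal scheme over $\calO_C$ with generic fiber $X$. We give a short proof of the theorem of Min and Wang that the period sheaf $\OCpd$ induces an equivalence between small $\OXp$-representations and small Higgs bundles. We show directly that a basis of a small representation $\calL$ modulo a power of $p$ can be corrected to a basis of $\calL\otimes\OCpd$, locally on $\frakX$. This needs no decompletion theorem and no computation of cohomology with coefficients in $\calL$. A separate argument shows that the higher direct images vanish above the dimension exactly, and not only almost.
\end{abstract}

\tableofcontents

\section{Introduction}

The small $p$-adic Simpson correspondence matches generalised representations close to the trivial one with Higgs bundles whose Higgs field is close to zero. It is due to Faltings \cite{Fal05}. It was developed by Abbes--Gros--Tsuji \cite{AGT16} and Tsuji \cite{Tsu18}, and on the pro-\'etale site by Wang \cite{Wan23}. In these works the global correspondence is rational. Min and Wang \cite{MW24} made it integral by means of a divided power period sheaf $\OCpd$, which Ansch\"utz--Heuer--Le Bras \cite{AHLB23a} found independently. The correspondence has since been extended to Hitchin-small objects, rationally in \cite{AHLB23b} and integrally, also for semi-stable reduction, by Sheng--Wang \cite{SW24}. See \cite{Bha26} for the approach through the Hodge--Tate stack and \cite{AGT26} for the approach through twisting.

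The hard direction goes from representations to Higgs bundles. In \cite{MW24} it takes three steps. A small representation is first turned into a finite free module over a perfectoid toric tower, with an action of $\Gamma=\bZ_p^d$. A decompletion theorem from \cite{Wan23} then descends this module to the bottom of the tower. Finally, the $\Gamma$-cohomology of its tensor product with the period ring is computed by solving recursions \cite[\S3]{MW24}. The proofs in \cite{AHLB23b,SW24} also pass through a local correspondence for representations of $\Gamma$.

Our purpose is to replace these three steps by one elementary lifting lemma and one computation with constant coefficients.

\subsection{Main result}

The notation is fixed in \S\ref{SSec-Notation}, and small objects are defined in Definitions \ref{Dfn-Rep} and \ref{Dfn-Higgs}. For a period sheaf with Higgs field $\Theta$, put $\Theta_\calL=\id\otimes\Theta$ and $\Theta_\calH=\theta\otimes\id+\id\otimes\Theta$.

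\begin{thm}[{\cite[Thm.~1.1]{MW24}}]\label{Thm-Main}
Let $\frakX$ be a smooth $p$-adic formal scheme of dimension $d$ over $\calO_C$. An $\rA_2$-lifting of $\frakX$ determines a period sheaf with Higgs field $(\OCpd,\Theta)$ on $X_\proet$ which has the following properties for every $a\geq\frac1{p-1}$.
\begin{enumerate}
\item[(1)] Let $\calL$ be an $a$-small $\OXp$-representation of rank $r$. Then
\[\calH(\calL):=\nu_*(\calL\otimes_\OXp\OCpd),\qquad\theta:=\nu_*\Theta_\calL\]
is an $a$-small Higgs bundle of rank $r$. The complex $\rR\nu_*(\calL\otimes\OCpd)$ lies in degrees $[0,d]$, and
\[\rL\eta_{\rho(\zeta_p-1)}\rR\nu_*(\calL\otimes\OCpd)\simeq\calH(\calL)[0].\]
\item[(2)] Let $(\calH,\theta)$ be an $a$-small Higgs bundle of rank $r$. Then $\calL(\calH):=(\calH\otimes_{\calO_\frakX}\OCpd)^{\Theta_\calH=0}$ is an $a$-small $\OXp$-representation of rank $r$.
\item[(3)] These functors are quasi-inverse equivalences $\Rep^{\geq a}(\OXp)\simeq\HIG^{\geq a}(\frakX)$, compatible with tensor products and duals. For corresponding objects there is a natural isomorphism
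\[(\calL\otimes_\OXp\OCpd,\Theta_\calL)\cong(\calH\otimes_{\calO_\frakX}\OCpd,\Theta_\calH).\]
\end{enumerate}
\end{thm}

Here is the idea. Write $\calP=\OCpd$ and $f=\rho(\zeta_p-1)$, and let $U$ be the generic fiber of a small affine. The generators of $\Gamma$ act on the divided power variables of $\calP$ as translations by $f$. It follows quickly that $f$ almost kills $\rH^1(U,\calP/c)$ for every $c\neq0$. Smallness says that $\calL$ is trivial modulo an element of valuation strictly greater than that of $f$. This is exactly what successive approximation needs, and we obtain
\[(\calL\otimes\calP)|_U\cong(\calP|_U)^r.\]
The isomorphism holds on $U$ itself, not only on a perfectoid cover. So the cohomological assertions reduce to the case $\calL=\OXp$.

Two points in the statement need comment.

\begin{rmk}\label{Rmk-Reading}
We take representations to be locally finite free. This is not written in the definition in \cite{MW24}, but it is necessary. The module $\calL=\frakm\OXp$ satisfies the other conditions, while $\nu_*(\calL\otimes\calP)=\frakm\calO_\frakX$ is not a vector bundle. Nothing else is lost: every module satisfying the other conditions is canonically almost isomorphic to a locally finite free one (Remark \ref{Rmk-Literal}).
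\end{rmk}

\begin{rmk}
The comparison with $\Gamma$-cohomology, here as in \cite{MW24}, is an almost quasi-isomorphism. By itself it shows only that $\rR^i\nu_*(\calL\otimes\calP)$ is almost zero for $i>d$. We have not found a proof of exact vanishing in the literature, so we give one in \S\ref{Sec-Degree}. No other assertion of the theorem depends on that section.
\end{rmk}

Several ingredients are borrowed. The torsor in \S\ref{Sec-Period} is the Higgs--Tate torsor of Abbes--Gros \cite{AGT16}, modelled on Ogus--Vologodsky \cite{OV07}. The exponential formula for $\calL(\calH)$ goes back to Faltings, and we use it as in \cite{MW24}. Writing $\gamma-1$ as a derivation times a unit is a device of \cite[\S12]{BMS18}. Successive approximation against a bounded $\rH^1$ is classical. It underlies decompletion in \cite{Fal05}, and it is used to trivialise modules on perfectoid covers in \cite{Heu22,Wan23}. The step that we believe to be new is to apply it to $\calL\otimes\calP$ over $U$, where it gives the correspondence in the full range of smallness.

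\subsection{Organization}

We construct the period sheaf in \S\ref{Sec-Period} and compute its cohomology in \S\ref{Sec-Gamma}. The lifting lemma and the proof of Theorem \ref{Thm-Main} are in \S\ref{Sec-Simpson}. The exact degree bound is proved in \S\ref{Sec-Degree}.

\subsection{Notations}\label{SSec-Notation}

Fix a complete discretely valued extension $K$ of $\mathbb Q_p$ with perfect residue field $\kappa$. Let $C=\widehat{\overline K}$, let $\frakm\subset\calO_C$ be the maximal ideal, and normalise the valuation by $\nu_p(p)=1$. Fix compatible rational powers of $p$ and a compatible system $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ of primitive roots of unity. Write $\zeta^{m/p^n}=\zeta_{p^n}^m$. \emph{Almost zero} means killed by $\frakm$.

Let $I$ be the kernel of $\rA_{\inf}\otimes_{\mathrm W(\kappa)}\calO_K\to\calO_C$ and let $\rA_2$ be the quotient of this ring by $I^2$. The $\calO_C$-module $I/I^2$ is free of rank one. Fix a generator $\xi$ and define $\rho$ by $[\epsilon]-1=\rho\xi$ in $\rA_2$. Then $\nu_p(\rho)$ is $\frac1{p-1}$ plus the valuation of the different of $\calO_K/\mathrm W(\kappa)$.

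Throughout, $\frakX$ is as in Theorem \ref{Thm-Main}, with a fixed smooth lifting $\widetilde\frakX$ over $\rA_2$ and with generic fiber $X$. We use the pro-\'etale site of \cite{Sch13} and the projection $\nu:X_\proet\to\frakX_\et$, and we omit $\nu^{-1}$ from the notation. Cohomology is pro-\'etale unless marked otherwise. Put
\[f=\rho(\zeta_p-1),\qquad\Omega=\xi^{-1}\widehat\Omega^1_\frakX=\rho\widehat\Omega^1_\frakX(-1).\]
For $n\in\bN^d$, we write $z^{[n]}=\prod_iz_i^{n_i}/n_i!$. We shall use Legendre's estimate in the form
\begin{equation}\label{Equ-Legendre}
(\zeta_p-1)^{n-1}/n!\in\calO_C\qquad(n\geq1).
\end{equation}

We use the following standard facts, in which $0\neq c\in\calO_C$.
\begin{enumerate}
\item[(A)] Affinoid perfectoid objects $V$ form a basis of $X_\proet$. For such $V$, the map $\OXp(V)/c\to(\OXp/c)(V)$ is an almost isomorphism, and $\rH^i(V,\OXp/c)$ is almost zero for $i>0$ \cite[Prop.~4.8, Lem.~4.10 and its proof]{Sch13}.
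\item[(B)] Suppose that, on the members of a basis, a tower of sheaves has almost surjective transition maps and almost zero higher cohomology. Then its limit has almost zero higher cohomology on these members \cite[Lem.~3.18, almost version]{Sch13}.
\item[(C)] Cohomology of qcqs objects commutes with filtered colimits. Pull-back from $X_\et$ to $X_\proet$ preserves cohomology and takes $\calO_X^+/c$ to $\OXp/c$ \cite[Prop.~3.12, Cor.~3.17, Lem.~4.2]{Sch13}.
\item[(D)] The continuous cohomology of $\bZ_p\gamma_1\oplus\dots\oplus\bZ_p\gamma_d$ in a $p$-complete module is computed by the Koszul complex of the operators $\gamma_i-1$ \cite[Lem.~7.3]{BMS18}.
\item[(E)] The cohomology sheaves of $\rL\eta_fN$ are naturally $\rH^i(N)/\rH^i(N)[f]$ \cite[Lem.~6.4]{BMS18}.
\end{enumerate}

\section{The period sheaf $\OCpd$}\label{Sec-Period}

\subsection{The construction of $\OCpd$}

Let $\bA_2=\bA_{\inf}\otimes_{\rA_{\inf}}\rA_2$, where $\bA_{\inf}$ is the usual period sheaf. A generator of $\Ker(\rA_{\inf}\to\calO_C)$ is a non-zero-divisor on $\bA_{\inf}$ with quotient $\OXp$, also on sections over affinoid perfectoids \cite[Lem.~6.3, Thm.~6.5]{Sch13}. So we have a square-zero extension
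\[0\to\OXp\xrightarrow{\ \xi\ }\bA_2\to\OXp\to0,\]
which remains exact on such sections.

Put $\calW=\OXp\otimes_{\calO_\frakX}\Omega$. Let $\calT$ be the sheaf of $\rA_2$-algebra maps $\calO_{\widetilde\frakX}\to\bA_2$ lifting the natural map to $\OXp$. Such maps exist locally by smoothness, and two of them differ by a derivation into $\xi\OXp$. Thus $\calT$ is a torsor under the dual $\calW^\vee$.

Let $\calD$ be the $p$-adic completion of the divided power algebra of $\calW$ over $\OXp$. It carries the $\OXp$-linear derivation
\[\Theta:\calD\to\calD\otimes_\OXp\calW=\calD\otimes_{\calO_\frakX}\Omega,\qquad w^{[n]}\mapsto w^{[n-1]}\otimes w.\]
For $v\in\calW^\vee$, let $\partial_v$ be the contraction of $\Theta$ with $v$ and put $\tau_v=\exp((\zeta_p-1)\partial_v)$. This makes sense by \eqref{Equ-Legendre}, since $\partial_v$ is locally nilpotent before completion. The $\partial_v$ are commuting derivations. Hence $v\mapsto\tau_v$ is an action of $\calW^\vee$ by algebra automorphisms commuting with $\Theta$. For $w\in\calW$ we have $\tau_v(w)=w+(\zeta_p-1)v(w)$.

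\begin{dfn}
The period sheaf $\calP=\OCpd$ is the twist of $\calD$ by $\calT$:
\[\calP=(\calT\times\calD)/\bigl((s+v,x)\sim(s,\tau_vx)\bigr).\]
It inherits an $\OXp$-algebra structure and a derivation $\Theta:\calP\to\calP\otimes\Omega$. Each local section $s$ of $\calT$ gives an isomorphism $(\calD,\Theta)\to(\calP,\Theta)$, written $x\mapsto[s,x]$.
\end{dfn}

\subsection{Local description of $\OCpd$}

\begin{convention}\label{Convention}
Call $\frakU=\Spf R\in\frakX_\et$ \emph{small} if it is equipped with an \'etale map to $\Spf\calO_C\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$. Such objects form a basis of $\frakX_\et$. The forms $\omega_i=\xi^{-1}\mathrm d\log T_i$ are a basis of $\Omega|_\frakU$.

Let $U$ be the generic fiber of $\frakU$. Adjoining all $p$-power roots of the $T_i$ gives an affinoid perfectoid cover $U_\infty\to U$, with
\[R_\infty:=\OXp(U_\infty)=\hoplus_{q\in J^d}R\,T_1^{q_1}\cdots T_d^{q_d},\qquad J=\bZ[1/p]\cap[0,1).\]
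Its Galois group is $\Gamma=\bigoplus_i\bZ_p\gamma_i$, where $\gamma_i(T_j^q)=\zeta^{q\delta_{ij}}T_j^q$. Its \v Cech nerve consists of the affinoid perfectoids $U_\infty\times\Gamma^n$, and $\OXp(U_\infty\times\Gamma^n)$ is the ring $C^0(\Gamma^n,R_\infty)$ of continuous functions. We denote by $p_1,p_2:U_\infty\times\Gamma\to U_\infty$ the projection and the action, and by $m_i:\Gamma\to\bZ_p$ the coordinates.
\end{convention}

\begin{prop}\label{Prop-Local}
For small $\frakU$ there are $z_1,\dots,z_d\in\calP(U_\infty)$ with the following properties.
\begin{enumerate}
\item[(1)] For every affinoid perfectoid $V$ over $U_\infty$, we have $\calP(V)=\hoplus_{n\in\bN^d}\OXp(V)z^{[n]}$.
\item[(2)] $\Theta=\sum_i\partial_i\otimes\omega_i$, where $\partial_i=\partial/\partial z_i$.
\item[(3)] $\gamma(z_i)=z_i+fm_i(\gamma)$ for $\gamma\in\Gamma$. Equivalently, $p_2^*z_i=p_1^*z_i+fm_i$.
\end{enumerate}
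In particular, $\calP$ is $p$-complete and $p$-torsion free, $\Theta\wedge\Theta=0$, and $\Ker\Theta=\OXp$. For $c\neq0$, the sheaf $(\calP/c)|_{U_\infty}$ is free over $\OXp/c$ on the $z^{[n]}$.
\end{prop}

\begin{proof}
Lift the chart to $\widetilde\frakX$. By \'etaleness there is a unique $s\in\calT(U_\infty)$ sending the lift of $T_i$ to $[T_i^\flat]$, where $T_i^\flat=(T_i,T_i^{1/p},\dots)$. Put $z_i=[s,\omega_i]$. Then (2) is the definition of $\Theta$. Since $V$ is qcqs,
\[\calP(V)=\varprojlim_k\bigoplus_n(\OXp/p^k)(V)z^{[n]}.\]
An element of this limit is a family in $\OXp(V)$ of which, for each $k$, all but finitely many members are divisible by $p^k$. This is (1). Finally, $\gamma[T_i^\flat]=(1+m_i(\gamma)\rho\xi)[T_i^\flat]$ in $\bA_2(U_\infty)$. So $\gamma s=s+v$ with $v(\omega_i)=\rho m_i(\gamma)$, and $\gamma z_i=[s,\tau_v\omega_i]=z_i+fm_i(\gamma)$.
\end{proof}

\begin{rmk}
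In \cite{MW24} the period sheaf is obtained from the divided power algebra of Wang's integral Faltings extension, by setting its distinguished section $e$ equal to $\zeta_p-1$ and completing. Over $U_\infty$, that extension has a basis $e,z_1,\dots,z_d$ with $z_j$ lifting $\omega_j$ and $\gamma_iz_j=z_j+\delta_{ij}\rho e$ \cite[Prop.~2.8]{Wan23}. So Proposition \ref{Prop-Local} holds for that construction too. We use nothing else about $\calP$, and the reader may work with either construction.
\end{rmk}

\section{$\Gamma$-cohomology of the period sheaf}\label{Sec-Gamma}

In this section $\frakU=\Spf R$ is small and $S=\calP(U_\infty)$. Our goal is the following.

\begin{prop}\label{Prop-Cohomology}
Let $0\neq c\in\calO_C$.
\begin{enumerate}
\item[(1)] $\rH^0(U,\calP)=R$, and $f$ kills $\rH^i(U,\calP)$ for $i\geq1$.
\item[(2)] $f\frakm$ kills $\rH^1(U,\calP/c)$.
\item[(3)] $\rH^i(U,\calP)$ and $\rH^i(U,\OXp/c)$ are almost zero for $i>d$.
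\end{enumerate}
\end{prop}

We first diagonalise the Koszul complex. Write $\rK(\lambda)=[R\xrightarrow{\lambda}R]$, in degrees $0$ and $1$.

\begin{lem}\label{Lem-Koszul}
The Koszul complex of $\gamma_1-1,\dots,\gamma_d-1$ on $S$ is isomorphic to
\[R[0]\oplus\hoplus_j\rK(\lambda_j)[-k_j],\]
where $R[0]$ is the subcomplex of constants, $0\leq k_j<d$, and each $\lambda_j\in\calO_C$ divides $f$.
\end{lem}

\begin{proof}
As a $\Gamma$-module, $S$ is the completed tensor product over $R$ of $d$ copies of
\[B=\hoplus_{q\in J}B_q,\qquad B_q=\hoplus_{n\geq0}R\,T^qz^{[n]},\]
with $\gamma_i$ acting on the $i$-th factor only. By Taylor's formula, the generator $\gamma$ acts on $B_q$ by $\zeta^q\exp(f\partial)$, where $\partial=\partial/\partial z$. Write
\[\exp(f\partial)=1+f\partial u,\qquad u=\sum_{n\geq1}\frac{f^{n-1}}{n!}\partial^{n-1}.\]
By \eqref{Equ-Legendre}, $u\equiv1\pmod\rho$. For $q\neq0$, the element $\zeta^q-1$ divides $\zeta_p-1$. Therefore
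\[(\gamma-1)|_{B_q}=\begin{cases}f\partial\circ u_q,\quad u_q=u,&\text{if }q=0,\\[2pt](\zeta^q-1)u_q,\quad u_q=1+\frac{\zeta^qf}{\zeta^q-1}\partial u,&\text{if }q\neq0,\end{cases}\]
with $u_q\equiv1\pmod\rho$ in all cases. The $u_q$ together form an automorphism of $B$ fixing $1$. Applying it in degree $0$ changes the differential of $[B\xrightarrow{\gamma-1}B]$ into
\[1\mapsto0,\qquad z^{[n+1]}\mapsto fz^{[n]},\qquad T^qz^{[n]}\mapsto(\zeta^q-1)T^qz^{[n]}\quad(q\neq0).\]
This is the required form for one factor. The form is preserved by completed tensor products. Indeed, of two elements of $\calO_C$ one divides the other, and $\rK(\lambda)\otimes\rK(\lambda')\cong\rK(\lambda)\oplus\rK(\lambda)[-1]$ if $\lambda\mid\lambda'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-Cohomology}]
Let $(\calG,G)$ be one of $(\OXp/c,R_\infty/c)$, $(\calP/c,S/c)$ and $(\calP,S)$. On affinoid perfectoids over $U_\infty$, the higher cohomology of $\calG$ is almost zero. This is (A) in the first case. The second follows by taking direct sums, and the third follows from (B). The maps $C^0(\Gamma^n,G)\to\calG(U_\infty\times\Gamma^n)$ are almost isomorphisms, and for $\calG=\calP$ they are isomorphisms by Proposition \ref{Prop-Local}(1). So the \v Cech spectral sequence of $U_\infty\to U$ gives almost isomorphisms
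\[\rH^i(\Gamma,G)\to\rH^i(U,\calG),\]
and $\rH^0(U,\calP)=S^\Gamma$.

Now (3) follows from (D). Lemma \ref{Lem-Koszul} gives $S^\Gamma=R$. Multiplication by $f$ is null-homotopic on each $\rK(\lambda_j)$, so reducing the lemma modulo $c$ gives (2).

For the rest of (1) we argue as in \cite[Lem.~8.11]{BMS18}. Let $i\geq1$. By the lemma, $M=\rH^i(\Gamma,S)$ is a direct sum of modules $R/\lambda_j$. So $fM=0$. Also $M$ has no nonzero almost zero element, because $R$ is the unit ball of the supremum norm on $R[1/p]$. Hence $M$ embeds in $N=\rH^i(U,\calP)$, and $\frakm N\subset M$. For $y\in N$ we have $fy\in M$ and $\frakm fy\subset fM=0$. Thus $fy=0$.
\end{proof}

\section{The $p$-adic Simpson correspondence}\label{Sec-Simpson}

Fix $a\geq\frac1{p-1}$. The following definitions are those of \cite[\S4]{MW24}, read as in Remark \ref{Rmk-Reading}.

\begin{dfn}\label{Dfn-Rep}
A locally free $\OXp$-module $\calL$ of rank $r$ on $X_\proet$ is an \emph{$a$-small $\OXp$-representation} if, for some \'etale covering $\{\frakX_i\to\frakX\}$ and some rationals $b_i>b>a$, the modules $\calL/\rho p^{b_i}$ and $(\OXp/\rho p^{b_i})^r$ are isomorphic as almost modules over the generic fiber of $\frakX_i$. These objects form the category $\Rep^{\geq a}(\OXp)$.
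\end{dfn}

\begin{dfn}\label{Dfn-Higgs}
A \emph{Higgs bundle} is a vector bundle $\calH$ on $\frakX_\et$ with a linear map $\theta:\calH\to\calH\otimes\Omega$ such that $\theta\wedge\theta=0$. It is \emph{$a$-small} if $\theta$ is divisible by $p^{b-\frac1{p-1}}$ for some rational $b>a$. The $a$-small Higgs bundles form the category $\HIG^{\geq a}(\frakX)$.
\end{dfn}

\subsection{Lifting a basis}

The next lemma takes the place of decompletion.

\begin{lem}\label{Lem-Lift}
Let $\calA$ be a sheaf of $\calO_C$-algebras on $X_\proet/V$ and let $\calM$ be an $\calA$-module, both $p$-complete and $p$-torsion free. Let $\alpha\in\calO_C$ and $\beta\in\frakm$ be nonzero. Suppose that $\calM/\alpha\beta$ is free over $\calA/\alpha\beta$ on sections $\bar e_1,\dots,\bar e_r$ over $V$, and that $\alpha$ kills $\rH^1(V,\calA/\alpha\beta)$. Then $\calM$ is free over $\calA$ on sections $e_1,\dots,e_r\in\calM(V)$ with $e_j\equiv\bar e_j\pmod\beta$.
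\end{lem}

\begin{proof}
For $n\geq1$ there is a map of short exact sequences, in which the unlabelled arrows are projections:
\[\begin{array}{ccccccccc}
0&\to&\calM/\alpha\beta&\xrightarrow{\alpha\beta^n}&\calM/\alpha^2\beta^{n+1}&\to&\calM/\alpha\beta^n&\to&0\\[2pt]
&&\big\downarrow{\scriptstyle\alpha}&&\big\downarrow&&\big\downarrow\\[2pt]
0&\to&\calM/\alpha\beta&\xrightarrow{\ \beta^n\ }&\calM/\alpha\beta^{n+1}&\to&\calM/\beta^n&\to&0.
\end{array}\]
The left vertical arrow is zero on $\rH^1(V,-)$. Comparing boundary maps, we see that every $x_n\in(\calM/\alpha\beta^n)(V)$ is congruent modulo $\beta^n$ to some $x_{n+1}\in(\calM/\alpha\beta^{n+1})(V)$. Starting from $x_1=\bar e_j$, we obtain
\[e_j=(x_n\bmod\beta^n)_n\in\varprojlim_n(\calM/\beta^n)(V)=\calM(V).\]
The map $(e_1,\dots,e_r):\calA^r\to\calM$ is an isomorphism modulo $\beta$. By torsion freeness it is one modulo every $\beta^n$, and by completeness it is an isomorphism.
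\end{proof}

To apply this, we remove the word ``almost'' from Definition \ref{Dfn-Rep}. For a $p$-torsion free $\OXp$-module $\calL$, let $\calL_*\subset\calL[1/p]$ be the subsheaf of sections $x$ with $\frakm x\subset\calL$.

\begin{lem}\label{Lem-Almost}
Let $\calL$ be a $p$-torsion free $\OXp$-module on $X_\proet/U$.
\begin{enumerate}
\item[(1)] If $\calL$ is locally finite free, then $\calL_*=\calL$.
\item[(2)] Let $c,c'\in\calO_C$ be nonzero with $\nu_p(c')<\nu_p(c)$. If $\calL/c$ and $(\OXp/c)^r$ are isomorphic as almost modules, then $\calL_*/c'\cong(\OXp/c')^r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to treat $\OXp$. An affinoid perfectoid object is a limit $V=\varprojlim V_j$ of smooth affinoid rigid spaces along finite \'etale surjections. Each $\calO^+(V_j)$ is the unit ball of the supremum norm, and the transition maps are isometric. So $\OXp(V)$ is the unit ball of a norm on $\OXp(V)[1/p]$. It therefore contains $x$ whenever it contains $\frakm x$.

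(2) The sheaf $\calQ=\frakm\otimes_{\calO_C}\calL/c=\frakm\calL/c\frakm\calL$ depends only on the almost module $\calL/c$. For $\delta\in\frakm$ dividing $c$, put $\calQ_\delta=\{x\in\calQ:\frakm x\subset\delta\calQ\}$. Since $\frakm^2=\frakm$, we have $\calQ_\delta=\delta\calL_*/c\frakm\calL$. Hence $\calL_*/c'\cong\calQ_{c/c'}/\calQ_c$ also depends only on the almost module $\calL/c$. Now compare $\calL$ with $(\OXp)^r$ and use (1).
\end{proof}

\begin{rmk}\label{Rmk-Literal}
Suppose that $\calL$ satisfies Definition \ref{Dfn-Rep} with ``$p$-complete and $p$-torsion free'' in place of ``locally free''. As $p\calL_*\subset\calL\subset\calL_*$, the sheaf $\calL_*$ is $p$-complete. Let $\frakU$ be small over some $\frakX_i$. By Lemma \ref{Lem-Almost}(2) and (A), Lemma \ref{Lem-Lift} applies to $\calL_*$ with $V=U_\infty$, $\calA=\OXp$ and $\alpha=\beta=p^{b/2}$. So $\calL_*$ is locally free. Thus $\calL\to\calL_*$ is an almost isomorphism to an $a$-small representation.
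\end{rmk}

\subsection{Local $p$-adic Simpson correspondence}

In this subsection $\frakU=\Spf R$ is small and $b>\frac1{p-1}$ is rational. Put $\beta=p^b/(\zeta_p-1)\in\frakm$, so that $f\beta=\rho p^b$.

\begin{prop}\label{Prop-RepToHiggs}
Let $\calL$ be a locally finite free $\OXp$-module on $X_\proet/U$ with $\calL/\rho p^{b'}\cong(\OXp/\rho p^{b'})^r$ for some rational $b'>b$. Then $\calL\otimes\calP$ has a $\calP$-basis $e_1,\dots,e_r$ over $U$ such that each $\Theta_\calL(e_j)$ is divisible by $\beta$.
\end{prop}

\begin{proof}
Put $\alpha=fp^{b'-b}\in f\frakm$, so that $\alpha\beta=\rho p^{b'}$. Let $(\bar e_j)$ be a basis of $\calL/\alpha\beta$ over $U$. By Proposition \ref{Prop-Cohomology}(2), Lemma \ref{Lem-Lift} applies with $V=U$, $\calA=\calP$ and $\calM=\calL\otimes\calP$. It gives a basis with $e_j\equiv\bar e_j\otimes1\pmod\beta$. As $\Theta(1)=0$, we have $\Theta_\calL(e_j)\equiv0\pmod\beta$. By torsion freeness, $\Theta_\calL(e_j)$ is then $\beta$ times a section over $U$.
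\end{proof}

\begin{prop}\label{Prop-HiggsToRep}
Let $\calH=\calO_\frakU^r$, with a Higgs field $\theta$ divisible by $\beta$. Then $\calL=(\calH\otimes\calP)^{\Theta_\calH=0}$ is locally free of rank $r$, the natural map $\calL\otimes\calP\to\calH\otimes\calP$ is an isomorphism, and $\calL/\rho p^b\cong(\OXp/\rho p^b)^r$ over $U$.
\end{prop}

\begin{proof}
Write $\theta=\sum_i\theta_i\otimes\omega_i$ with commuting $\theta_i\in\beta\mathrm M_r(R)$. The series
\[G=\exp\Bigl(-\sum_i\theta_iz_i\Bigr)=\sum_{n\in\bN^d}(-\theta_1)^{n_1}\cdots(-\theta_d)^{n_d}z^{[n]}\]
converges in $\mathrm{GL}_r(\calP(U_\infty))$, and $(\partial_i+\theta_i)\circ G=G\circ\partial_i$. Since $\Ker\Theta=\OXp$, the columns of $G$ form a basis of $\calL|_{U_\infty}$. This proves the first two assertions. By Proposition \ref{Prop-Local}(3),
\[p_2^*G=p_1^*G\cdot\exp\Bigl(-f\sum_im_i\theta_i\Bigr).\]
By \eqref{Equ-Legendre}, the last factor lies in $1+f\beta\,\mathrm M_r(\OXp(U_\infty\times\Gamma))$. So the basis descends to $U$ modulo $f\beta=\rho p^b$.
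\end{proof}

\subsection{Proof of Theorem \ref{Thm-Main}}

Sheafifying Proposition \ref{Prop-Cohomology}(1) gives
\begin{equation}\label{Equ-Constant}
\nu_*\calP=\calO_\frakX,\qquad f\cdot\rR^i\nu_*\calP=0\quad(i\geq1).
\end{equation}

(1) Let $\calL$, $\frakX_i$, $b_i$ and $b$ be as in Definition \ref{Dfn-Rep}. Let $\frakU$ be small over some $\frakX_i$. By Lemma \ref{Lem-Almost}, Proposition \ref{Prop-RepToHiggs} applies for any rational $b'\in(b,b_i)$. Its basis $(e_j)$ gives
\[\rR\nu_*(\calL\otimes\calP)|_\frakU\cong(\rR\nu_*\calP)^r|_\frakU.\]
By \eqref{Equ-Constant}, $\calH(\calL)|_\frakU$ is free on the $e_j$, and the higher direct images are killed by $f$. By (E), applying $\rL\eta_f$ to $\calH(\calL)[0]\to\rR\nu_*(\calL\otimes\calP)$ therefore gives the asserted quasi-isomorphism. The direct images of degree greater than $d$ vanish by Proposition \ref{Prop-Degree} below.

The map $\theta=\nu_*\Theta_\calL$ is $\calO_\frakX$-linear and satisfies $\theta\wedge\theta=0$. By Proposition \ref{Prop-RepToHiggs}, it is divisible by $p^{b-\frac1{p-1}}$. So $\calH(\calL)$ is an $a$-small Higgs bundle of rank $r$. Moreover, the natural map
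\begin{equation}\label{Equ-Iso1}
\calH(\calL)\otimes\calP\to\calL\otimes\calP
\end{equation}
is an isomorphism, since locally it sends a basis to a basis.

(2) Choose $b>a$ as in Definition \ref{Dfn-Higgs}, and cover $\frakX$ by small affines on which $\calH$ is free. By Proposition \ref{Prop-HiggsToRep}, $\calL(\calH)$ is locally free of rank $r$ and is trivial modulo $\rho p^b$ on each of their generic fibers. It is thus $a$-small, as there is a rational strictly between $a$ and $b$. The same proposition shows that
\begin{equation}\label{Equ-Iso2}
\calL(\calH)\otimes\calP\to\calH\otimes\calP
\end{equation}
is an isomorphism.

(3) The maps \eqref{Equ-Iso1} and \eqref{Equ-Iso2} respect the Higgs fields by the Leibniz rule. Taking kernels of the Higgs fields in \eqref{Equ-Iso1} gives $\calL(\calH(\calL))\cong\calL$, because $\Ker\Theta=\OXp$. Applying $\nu_*$ to \eqref{Equ-Iso2} gives an isomorphism of Higgs bundles $\calH(\calL(\calH))\cong\calH$, because $\nu_*\calP=\calO_\frakX$. Both isomorphisms are natural.

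Both categories are stable under tensor products and duals; for representations, use Lemma \ref{Lem-Almost}. Taking tensor products and duals of \eqref{Equ-Iso1} over $\calP$ gives isomorphisms
\[\bigl(\calH(\calL_1)\otimes\calH(\calL_2)\bigr)\otimes\calP\cong(\calL_1\otimes\calL_2)\otimes\calP,\qquad\calH(\calL)^\vee\otimes\calP\cong\calL^\vee\otimes\calP\]
which respect the Higgs fields. Applying $\nu_*$ gives the required compatibilities.\qed

\section{Vanishing above the dimension}\label{Sec-Degree}

Let $\frakU=\Spf R$ be small. Using only \S\S\ref{Sec-Period}--\ref{Sec-Gamma}, we remove the word ``almost'' from the first assertion of Proposition \ref{Prop-Cohomology}(3).

\begin{prop}\label{Prop-Degree}
We have $\rH^i(U,\calP)=0$ for $i>d$. Hence $\rR^i\nu_*\calP=0$ for $i>d$.
\end{prop}

We need two more published results.
\begin{enumerate}
\item[(F)] If $\bL$ is a finite locally constant sheaf of $\mathbb F_p$-modules on $U_\et$, then $\rH^i(U_\et,\bL)=0$ for $i>d$. Indeed, $\bL$ comes from $\Spec R[1/p]$ and has the same cohomology there \cite[Thm.~1.9]{Han20}. The spectrum of a smooth $C$-affinoid algebra of dimension $d$ has \'etale $p$-cohomological dimension at most $d$ \cite[Thm.~7.3]{BM21}.
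\item[(G)] Let $Y\sim\varprojlim Y_j$ be a cofiltered limit of qcqs adic spaces in Huber's sense: it is a limit of topological spaces, and functions from the $Y_j$ are locally dense. Then the \'etale cohomology of $Y$, with coefficients pulled back from some $Y_j$, is the colimit of that of the $Y_j$ \cite[\S2.4]{Hub96}.
\end{enumerate}
We reduce to (F) by means of monic equations in Frobenius. This idea comes from the equational lemma of Hochster--Huneke \cite{HH92}; see also \cite{Bha12}.

\subsection{Frobenius equations}

Let $\calF=\calO^+/\frakm\calO^+$ on $U_\et$. It is a sheaf of algebras over the noetherian $\mathbb F_p$-algebra $\overline R=R/\frakm R$, and it has a Frobenius $F$.

Consider $\overline R$-modules with a Frobenius-semilinear endomorphism $F$. Call an element \emph{integral} if it is killed by a monic operator $F^n+a_{n-1}F^{n-1}+\dots+a_0$ with $a_j\in\overline R$. As $\overline R$ is noetherian, this means that it lies in a finitely generated $F$-stable submodule. Applying this in a direct sum, we see that finitely many integral elements are killed by a common monic operator. Call a module integral if all its elements are. Integral modules are stable under subquotients and filtered colimits. They are stable under extensions, since a composite of monic operators is monic.

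\begin{lem}\label{Lem-Integral}
The module $\rH^i(U_\et,\calF)$ is integral for every $i$.
\end{lem}

\begin{proof}
Let $M$ be the Berkovich spectrum of $R[1/p]$ and let $\pi:U_\et\to M$ be the projection. By the Leray spectral sequence, it suffices to treat $\rH^j(M,\rR^k\pi_*\calF)$.

We first reduce to showing that the stalks of $\rR^k\pi_*\calF$ are integral. As $M$ is compact Hausdorff, any class is represented by a \v Cech cocycle on a finite open cover. Shrink the cover so that the closure of each new open lies in the corresponding old one. If the stalks are integral, then by compactness a single monic operator kills all components of the restricted cocycle.

Let $x\in M$ have completed residue field $E$. Let $E^+$ be the smallest open integrally closed subring of $E$ containing the image of $R$. Then $\Spa(E,E^+)$ is the fiber of $|U|\to M$ over $x$, and it is the limit of its quasi-compact open neighbourhoods in $U$. The map $|U|\to M$ is closed, so (G) identifies the stalk at $x$ with $\rH^k(\Spa(E,E^+)_\et,\calF)$.

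Put $L=\widehat{\overline E}$, define $L^+$ in the same way, and let $Z=\Spa(L,L^+)$. By (G) and Hochschild--Serre, the stalk is computed by a spectral sequence whose terms are the Galois cohomology groups of the discrete modules $\rH^l(Z_\et,\calF)$. A continuous cochain takes finitely many values. So it suffices to show that these modules are integral.

Since $L$ is algebraically closed, \'etale maps to $Z$ are local isomorphisms, and we may compute on $|Z|$. This is the Zariski--Riemann space of those valuation rings of $\ell=\calO_L/\frakm\calO_L$ which contain the image of $\overline R$. The pull-back of $\calF$ is its structure sheaf: the stalk at the point given by a valuation ring $V\subset\calO_L$ is $V/\frakm V\subset\ell$. This ringed space is the cofiltered limit of the reduced closures $Y\subset(\mathbb P^1_{\overline R})^\Sigma$ of the tautological $\ell$-points, where $\Sigma$ runs over the finite subsets of $\ell$. Hence
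\[\rH^l(Z_\et,\calF)=\varinjlim_Y\rH^l(Y,\calO_Y).\]
Each $Y$ is projective over $\overline R$. So each term is a finitely generated $\overline R$-module with a compatible Frobenius, and is therefore integral.
\end{proof}

\subsection{Proof of Proposition \ref{Prop-Degree}}

Fix $i>d$. By (C), cohomology on $U$ commutes with $\frakm\otimes_{\calO_C}-$, and this functor kills almost zero modules. So Proposition \ref{Prop-Cohomology}(3) shows that $\frakm\calP$ and $\frakm\calO^+/c\frakm\calO^+$ have no cohomology above degree $d$. Consequently, for $c\neq0$,
\begin{equation}\label{Equ-Reduction}
\rH^i(U,\calP)\cong\rH^i(U,\calP/\frakm\calP),\qquad\rH^i(U_\et,\calO^+/c\frakm\calO^+)\cong\rH^i(U_\et,\calF).
\end{equation}
By Proposition \ref{Prop-Local}(3) and \eqref{Equ-Legendre}, the basis $(z^{[n]})$ descends to $U$ modulo $f$. So $(\calP/\frakm\calP)|_U$ is a direct sum of copies of the pull-back of $\calF$. It remains to show that every $x\in\rH^i(U_\et,\calF)$ is zero.

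By Lemma \ref{Lem-Integral}, a monic operator kills $x$. After composing with $F$, we may assume that its degree $n$ is positive and its constant term is zero. Lift its coefficients to $a_j\in R$, put $\varpi=p^{1/3}$, and consider
\[g(y)=y^{p^n}+a_{n-1}y^{p^{n-1}}+\dots+a_1y^p+\varpi y.\]
This polynomial induces the given operator on $\calF$. Since $p\in\varpi^2\frakm$, it also defines an additive map
\begin{equation}\label{Equ-g}
g:\calO^+/\varpi\frakm\calO^+\to\calO^+/\varpi^2\frakm\calO^+.
\end{equation}

We claim that \eqref{Equ-g} is surjective with finite locally constant kernel. Let $V$ be an affinoid \'etale over $U$ and let $A=\calO^+(V)$, a $p$-complete ring. We have $g'\in\varpi(1+\varpi^2R[y])$. So for $w\in A$, the equation $g(y)=w$ defines a finite \'etale cover of $V$, on which $y$ is a section of $\calO^+$. This proves surjectivity, and shows that the sheaf of roots of $g$ is finite locally constant. Suppose now that $y\in A$ and $g(y)\in\varpi^2\frakm A$. Then
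\[\varpi^{-2}g(y+\varpi h)=\varpi^{-2}g(y)+uh+h^2Q(h)\]
with $u\in A^\times$ and $Q\in A[h]$. By Hensel's lemma, this polynomial in $h$ has exactly one zero in $\frakm A$. So the sheaf of roots of $g$ maps bijectively onto the kernel of \eqref{Equ-g}, which proves the claim.

By (F), the map \eqref{Equ-g} is injective on $\rH^i(U_\et,-)$. By \eqref{Equ-Reduction}, this says that $g$ is injective on $\rH^i(U_\et,\calF)$. As $g$ kills $x$, we conclude that $x=0$.\qed

\end{document}
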